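\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\title{An Isometric Assouad Theorem and Metric Transforms\\ via Roots of Fr\'echet Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a method for realizing prescribed distances exactly in $\ell_q$ with $q$ finite. It attaches the $q$-th root of a distance function to each cluster of a hierarchical partition, and removes the resulting error by a fixed point argument. With lower bounds built from Hadamard matrices, it yields the following results.
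\begin{enumerate}
\item Every doubling metric space has a snowflake that embeds \emph{isometrically} into some $L_q$ with $q<\infty$. For $0<\alpha<1$ and $K\ge16$, the least $q$ for which $d^{\alpha/q}$ is an $L_q$ metric for every $K$-doubling metric $d$ is $\Theta(\log K/(1-\alpha))$. No finite $q$ works when $\alpha\geq1$.
\item A concave function $f$ transforms doubling metrics to $q$-th powers of $\ell_q$ distances, with $q$ depending only on $f$ and the doubling constant, if and only if $\sup_t f(2t)/f(t)<2$.
\item The least $q$ for which every $n$-point metric is the $q$-th power of an $\ell_q$ distance is $(1+o(1))\ln n/\ln\ln n$.
\end{enumerate}
In particular, every $k$-dimensional normed space has a snowflake isometric to a subset of $L_{O(k)}$.
\end{abstract}

\section{Introduction}

A metric transform is a function that turns the distances of one space into the distances of another, with no error. Schoenberg~\cite{s38} classified the transforms from Euclidean space to itself. Alman, Chu, Miller, Narayanan, Sellke and Song~\cite{acm} showed that the transforms from Manhattan distances to Manhattan or squared Euclidean distances are exactly the Bernstein functions. They also asked for the classification for other pairs of spaces.

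These results use the symmetry of the source space, through Fourier analysis. We develop a technique that needs no symmetry and apply it to general metrics. Section~\ref{sec:i1} gives an isometric version of Assouad's embedding theorem. Section~\ref{sec:i2} classifies the concave transforms of doubling metrics. Section~\ref{sec:i3} treats arbitrary finite metrics. The technique is described in Section~\ref{sec:tech}. Throughout, $\log$ has base $2$ and $q$ is finite.

\subsection{Snowflakes of Doubling Metrics}\label{sec:i1}

\begin{definition}[Doubling metrics and snowflakes]
A metric space $(X,d)$ is \emph{$K$-doubling} if every closed ball can be covered by at most $K$ closed balls of half the radius. For $0<\theta\le1$, its \emph{$\theta$-snowflake} is $(X,d^\theta)$.
\end{definition}

Assouad~\cite{a83} proved that for $\theta<1$ the $\theta$-snowflake of a doubling space embeds into a finite-dimensional Euclidean space with bounded distortion; see also~\cite{gkl,nn}. With a finite-dimensional $\ell_\infty$ as the target, the distortion can be lowered to $1+\eps$~\cite{hm}.

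Two known obstacles stand in the way of distortion exactly $1$. First, for $\theta<1$ no infinite $\theta$-snowflake embeds isometrically into a finite-dimensional normed space~\cite{lrw}. Second, passing to infinite-dimensional Hilbert or Manhattan space does not help. By the solution of Schoenberg's problem due to Misiewicz~\cite{mis} and Koldobsky~\cite{kol}, the function $\exp(-\|x\|_p^\alpha)$ is not positive definite on $\R^3$ for any $2<p\le\infty$ and $\alpha>0$. Hence no snowflake of $(\R^3,\|\cdot\|_p)$ embeds isometrically into $L_q$ for $1\le q\le2$. At the other extreme, Fr\'echet's embedding places every separable metric space isometrically in $\ell_\infty$.

\begin{question}
Does every doubling space have a snowflake that embeds isometrically into $L_q$ for some finite $q$?
\end{question}

\subsubsection{Main Result}

The answer is yes, and we determine the admissible exponents up to a constant factor in $q$.

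\begin{theorem}[Isometric Assouad theorem]\label{thm:assouad}
There is an absolute constant $C$ with the following property. Let $K\ge2$, $0<\alpha<1$ and $q\ge C\log K/(1-\alpha)$. Then every $K$-doubling space $(X,d)$ admits a map $F:X\to L_q$ such that
\[
\|F(x)-F(y)\|_q=d(x,y)^{\alpha/q}\qquad\text{for all }x,y\in X.
\]
Conversely, let $K\ge16$ and $\alpha,q>0$. If every finite $K$-doubling space admits such a map, then $\alpha<1$ and $q\ge \log K/(2(1-\alpha))$.
\end{theorem}

The snowflake exponent $\alpha/q$ is small, and the converse shows that it has to be smaller than $1/q$. This restriction has no counterpart in Assouad's theorem. Since a $k$-dimensional normed space is $5^k$-doubling, we also obtain a positive counterpart to the theorems of Misiewicz and Koldobsky.

\begin{corollary}
For every norm on $\R^k$, every $0<\alpha<1$ and every $q\ge 3Ck/(1-\alpha)$, there is a map $F:\R^k\to L_q$ with $\|F(x)-F(y)\|_q^q=\|x-y\|^\alpha$ for all $x,y$.
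\end{corollary}

Like Assouad's theorem, Theorem~\ref{thm:assouad} leads to a characterization of doubling spaces.

\begin{theorem}[Characterization of doubling]\label{thm:char}
A metric space $(X,d)$ is doubling if and only if there are $0<\theta\le1$ and $q\ge1$ such that $(X,\rho^\theta)$ embeds isometrically into $L_q$ for every metric $\rho$ with $d\le\rho\le2d$.
\end{theorem}

\subsection{Metric Transforms}\label{sec:i2}

Manhattan distances and squared Euclidean distances are the cases $q=1$ and $q=2$ of the following notion.

\begin{definition}[Transforms to $\ell_q^q$]
An \emph{$\ell_q^q$ distance} on a finite set $X$ is a function of the form $\|F(x)-F(y)\|_q^q$ with $F:X\to\ell_q$. A function $f$ \emph{transforms} a class of metrics to $\ell_q^q$ if, for every $d$ in the class, $f\circ d$ is an $\ell_q^q$ distance on every finite subset.
\end{definition}

For Manhattan metrics of unrestricted dimension and $q\in\{1,2\}$, the answer of~\cite{acm} prescribes the sign of every derivative of $f$. We consider concave functions with $f(0)=0$, the standard class of functions that send metrics to metrics~\cite{dl}.

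\subsubsection{Main Result}

For doubling metrics and large $q$, one inequality decides the matter.

\begin{theorem}[Classification of concave transforms]\label{thm:class}
Let $f:\R_{\ge0}\to\R_{\ge0}$ be concave, with $f(0)=0$ and $f(t)>0$ for $t>0$. The following are equivalent.
\begin{enumerate}
\item $\sup_{t>0}f(2t)/f(t)<2$.
\item There is a constant $C_f$ such that $f$ transforms $K$-doubling metrics to $\ell_q^q$ for all $K\ge2$ and all $q\ge C_f\log K$.
\item For some $q$, the function $f$ transforms $16$-doubling metrics to $\ell_q^q$.
\end{enumerate}
\end{theorem}

For example, $\min\{\sqrt t,1\}$ is not differentiable, so it is not a Bernstein function. It nevertheless transforms $k$-dimensional Manhattan distances to $\ell_q^q$ with $q=O(k)$.

\subsection{Finite Metrics}\label{sec:i3}

By Bourgain's theorem~\cite{b85}, every $n$-point metric is within a factor $O(\log n)$ of a Manhattan distance. If we insist on equality, we must raise the exponent. Let $q(n)$ be the infimum of those $q$ for which every $n$-point metric is an $\ell_q^q$ distance. Every $q>q(n)$ then has this property, by Lemma~\ref{lem:cone}.

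Deza and Maehara~\cite{dm} showed that the $\theta$-snowflake of every $n$-point metric is Euclidean for $\theta\le c/n$, and that the order $1/n$ is optimal. Euclidean metrics embed isometrically into $L_q$, so their theorem gives $q(n)=O(n)$. We know of no better bound in the literature.

\subsubsection{Main Result}

\begin{theorem}[Threshold for finite metrics]\label{thm:finite}
As $n\to\infty$,
\[
q(n)=(1+o(1))\frac{\ln n}{\ln\ln n}.
\]
Moreover, there is an absolute constant $C$ such that for $n\ge2$ and $q\ge C\log n$, every $n$-point metric equals $\|F(x)-F(y)\|_q^q$ for a map $F$ into $\R^{2n-2}$.
\end{theorem}

The dimension has the optimal order, since an $n$-point metric has $\binom n2$ free parameters.

\section{Technique Overview}\label{sec:tech}

\subsection{Key Lemma}

A \emph{kernel} on a finite metric space $(Y,\rho)$ is a symmetric real function on $Y\times Y$ that vanishes on the diagonal. It is \emph{$\Lambda$-Lipschitz} if $|\psi(x,y)-\psi(x',y)|\le\Lambda\rho(x,x')$ for all $x,x',y$. For $A\subseteq Y$, let $\cut_A(x,y)$ be $1$ if $A$ contains exactly one of $x,y$, and $0$ otherwise.

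\begin{definition}[Weighted hierarchy]
A \emph{hierarchy} on $Y$ is a finite rooted tree whose nodes are labeled by nonempty subsets of $Y$. The root is $Y$, the children of each internal node partition it, and the leaves are singletons. A node may have a single child. In a \emph{weighted hierarchy}, each non-root node $A$, with parent $\hat A$, carries numbers $w_A>0$ and $\Delta_A\ge\diam\hat A$. Sums over $A$ always range over the non-root nodes.
\end{definition}

The sum $\sum_Aw_A\cut_A$ is an $\ell_q^q$ distance for every $q$. The key lemma says that when $q$ is large, we may add to it any sufficiently positive Lipschitz kernel, even one much larger than the sum itself.

\begin{lemma}[Key lemma]\label{lem:key}
Let $q>1$ and $0<\eps<1$. Consider a random weighted hierarchy, with finitely many outcomes, on a finite metric space $(Y,\rho)$. Put $b_A=(1+\Delta_A/w_A)^{1/q}-1$, and suppose that for all $x,x'\in Y$,
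\begin{equation}\label{eq:small}
\E\sum_A b_A^{q-1}\bigl(2\rho(x,x')+\Delta_A\cut_A(x,x')\bigr)\le\eps\rho(x,x').
\end{equation}
Then for every $1$-Lipschitz kernel $\psi\ge\eps\rho$, the kernel
\[
\psi+\E\sum_Aw_A\cut_A
\]
is an $\ell_q^q$ distance. If the hierarchy is deterministic, one coordinate per non-root node suffices.
\end{lemma}

\paragraph{Warm-up: distances between 1 and 2.}
Let $d$ be an $n$-point metric with nonzero distances in $[1,2]$. Take a kernel $H$ with off-diagonal values in $[1/4,1]$. For each point $z$, use the coordinate $F_z(x)=H(z,x)^{1/q}$, the $q$-th root of a Fr\'echet coordinate. Then
\[
\sum_z|F_z(x)-F_z(y)|^q=2H(x,y)+S_H(x,y),
\]
where $S_H$ collects the terms with $z\ne x,y$. The root makes $F_z$ almost constant away from $z$, so $S_H\le n(\ln4/q)^q$. When this bound is at most $1/2$, the map $H\mapsto(d-S_H)/2$ preserves our set of kernels. By Brouwer's theorem it has a fixed point, and the corresponding coordinates realize $d$ exactly.

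\paragraph{Proof idea.}
In a general metric, the points $z$ close to $x$ contribute large errors. We therefore use one coordinate per cluster $A$, based on the difference between the distance to $A$ and the distance to its parent. These differences telescope along the tree. The weight $w_A$ keeps the $q$-th root away from its singularity at zero.

\paragraph{Related work.}
Fixed point arguments have been used to construct equilateral sets in normed spaces by Brass~\cite{brass}, Dekster~\cite{dek}, and Swanepoel and Villa~\cite{sv}, and the warm-up is in their spirit. Kilbane~\cite{kil} showed that small perturbations of generic $n$-point subsets of $\ell_q^n$ remain isometrically embeddable. The convex cone of $\ell_q^q$ distances was studied by Ball~\cite{ball}. Our hierarchies come from the random partitions of~\cite{ckr,gkl} and the tree embeddings of~\cite{frt}.

\subsection{Doubling Metrics}

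A concave function is a mixture of truncations $\min\{t,s\}$. The key lemma realizes each truncation up to an overhead, which is a small combination of cuts. The number of clusters grows exponentially as the scale decreases, but $b_A^{q-1}$ decays faster. We realize each truncation with some cuts at scale $s$ left in reserve. After summing over $s$, the reserve cancels all of the overhead. This is possible because for $q\ge3$, a fine partition can pay for subtracting a coarser one.

\subsection{Metric Transforms}

The lower bounds come from metrics in which the distances between two sets of $N$ points follow a Hadamard pattern. We bound the correlation of such a pattern with an $\ell_q^q$ distance by decomposing each coordinate into level sets. A doubling space of dimension about $k$ can hold a pattern of amplitude $N^{-1/k}$, and this forces $\alpha+k/q\le1$. In particular the identity function is not a transform of doubling metrics. A rescaling argument then gives the necessity in Theorem~\ref{thm:class}.

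\subsection{Finite Metrics}

Random trees of logarithmic stretch allow $\Delta_A/w_A=O(\log n)$. For $q$ near the threshold, $b_A=O(\log\log n/q)$, so \eqref{eq:small} holds once $q^q$ is somewhat larger than $n$. A single Hadamard pattern gives the matching lower bound.

\appendix
\section*{Appendix}

\paragraph{Roadmap.}
Section~\ref{sec:pre} collects standard tools, and Section~\ref{sec:had} proves the estimates behind all the lower bounds. Section~\ref{sec:dbl} proves Theorems~\ref{thm:assouad} and~\ref{thm:char}. Sections~\ref{sec:class} and~\ref{sec:fin} prove Theorems~\ref{thm:class} and~\ref{thm:finite}. Section~\ref{sec:key} proves the key lemma and does not depend on the other sections.

\section{Preliminaries}\label{sec:pre}

\subsection{The Cone of $\ell_q^q$ Distances}

For a finite set $X$ with at least two points and $q>0$, let $\C_q$ be the set of finite sums of kernels $|F(x)-F(y)|^q$ with $F:X\to\R$. It contains every $\cut_A$.

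\begin{lemma}\label{lem:cone}
The set $\C_q$ is a closed convex cone, and $\C_q\subseteq\C_{q'}$ for $q<q'$.
\end{lemma}
\begin{proof}
The cone is generated by the kernels with $\min F=0$ and $\max F=1$. These form a compact set whose convex hull avoids $0$, so the cone is closed. The inclusion (cf.~\cite{mn}) follows from the identity
\[
|a-b|^q=c_{q,q'}\int_0^\infty\!\int_0^{2\pi}|\cos(ua+v)-\cos(ub+v)|^{q'}\,dv\,\frac{du}{u^{1+q}} .
\]
To verify it, note that the inner integral is a constant multiple of $|\sin(u(a-b)/2)|^{q'}$ and rescale $u$.
\end{proof}

Thus $\C_q$ is closed under convergent sums and integrals. It is exactly the set of $\ell_q^q$ distances, and using $L_q$ in place of $\ell_q$ gives the same set. For $q\ge1$, a metric space embeds isometrically into an $L_q$ space if and only if all its finite subsets do~\cite{bdk}; see also~\cite[Chapter 3]{dl}. It therefore suffices to embed finite sets.

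We will often use that a pseudometric bounded by $\Lambda d$ is a $\Lambda$-Lipschitz kernel on $(X,d)$.

\subsection{Random Partitions of Doubling Spaces}

The following construction is standard~\cite{ckr,gkl}. We include the proof because we need the conditional bound and the count of cells.

\begin{lemma}\label{lem:part}
For each $K\ge2$ there is a power of two $L=O(\log K)$, with $L\geq16$, such that every finite subset $X$ of a $K$-doubling space has random partitions $(P_j)_{j\in\mathbb Z}$ with the following properties. Write $p_j(x,y)$ for the probability that $P_j$ separates $x$ and $y$.
\begin{enumerate}
\item The cells of $P_j$ have diameter at most $2^j$, and $P_j=\{X\}$ for all large $j$.
\item $P_j$ refines $P_{j+1}$, and splits each of its cells into at most $e^L$ cells.
\item $p_j(x,y)\le Ld(x,y)/2^j$. For $J\geq j$, the same bound holds conditionally on any outcome of $P_J$ that does not separate $x$ and $y$.
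\end{enumerate}
\end{lemma}
\begin{proof}
We construct independent partitions $Q_j$. If $2^j\ge\diam X$, let $Q_j=\{X\}$. Otherwise take a maximal set of centers in $X$ with mutual distances greater than $2^j/4$. Order them uniformly at random, and independently choose $r$ uniformly in $[2^j/4,2^j/2]$. Assign each point to the first center within distance $r$. By the doubling property, a ball of radius $2^j/2$ contains at most $K^2$ centers, and a ball of radius $2^{j+2}$ contains at most $K^5$. In particular, a set of diameter at most $2^{j+1}$ meets at most $K^5$ cells.

Fix $x,y$, and list the at most $2K^2$ centers within $2^j/2$ of $\{x,y\}$ by increasing distance from this pair. If $Q_j$ separates the pair, then the first center in the random order to reach either point reaches exactly one of them. For the $i$-th listed center to play this role, $r$ must lie in an interval of length at most $d(x,y)$, and this center must precede the $i-1$ centers listed before it. Summing over $i$, the separation probability is at most $4(1+\ln(2K^2))d(x,y)/2^j$.

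Let $P_j$ be the common refinement of all $Q_i$ with $i\ge j$, and let $L$ be the least power of two above $8(1+\ln(2K^2))$. Then $e^L\ge K^5$, and the third property follows from a union bound and independence.
\end{proof}

\subsection{Hierarchies on Finite Metrics}

\begin{lemma}\label{lem:tree}
Every metric $d$ on $n\ge2$ points has a random hierarchy, with finitely many outcomes and at most $2n-2$ non-root nodes, together with positive numbers $\Delta_A\ge\diam\hat A$, such that
\[
\E\sum_A\Delta_A\cut_A\le Dd
\]
for some $D=O(\log n)$. There is also a deterministic hierarchy with these properties for $D=8n$.
\end{lemma}
\begin{proof}
By~\cite{frt}, there is a finitely supported random ultrametric $u\ge d$ with $\E u\le O(\log n)d$. For a deterministic choice, let $u(x,y)$ be $n-1$ times the least possible length of the longest step in a chain from $x$ to $y$. This is an ultrametric with $d\le u\le(n-1)d$.

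In either case, round the nonzero values of $u$ up to powers of two. Take the distinct closed balls of the rounded ultrametric as nodes, and let $\Delta_A$ be the diameter of $\hat A$ in this ultrametric. Every internal node has at least two children, which bounds the number of nodes. For the nodes that contain $x$ but not $y$, the numbers $\Delta_A$ are distinct powers of two, each at most $2u(x,y)$. Hence $\sum_A\Delta_A\cut_A\le8u$.
\end{proof}

\section{Hadamard Patterns Obstruct Embeddings}\label{sec:had}

We first estimate a single coordinate. We then derive one consequence for arbitrary finite sets and one for doubling spaces.

Let $N\ge4$ be a power of two, and let $U,V$ be disjoint copies of $\{0,1\}^{\log N}$. Write $x=(\bar x,a)\in U$ and $y=(\bar y,b)\in V$, where $a,b$ are the last bits, and put
\[
h(x,y)=(-1)^{\langle\bar x,\bar y\rangle+a+b},\qquad
\langle h,\psi\rangle=\frac1{N^2}\sum_{x\in U,\,y\in V}h(x,y)\psi(x,y).
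\]
The matrix $h$ is the tensor product of a Hadamard matrix of order $N/2$ with a $2\times2$ matrix of norm $2$. Its operator norm is therefore $\sqrt{2N}$. Let $x^*$ be $x$ with its last bit flipped. Then $h(x^*,y)=h(x,y^*)=-h(x,y)$, so $h$ is orthogonal to functions of one variable. We write $\E_U,\E_V$ for uniform averages.

\subsection{A Single Coordinate}

For $F:U\cup V\to\R$, let $\cor(F)=\langle h,|F(x)-F(y)|^q\rangle$. Define
\[
\tau_U=\bigl(\E_U|F(x)-F(x^*)|^q\bigr)^{1/q},\quad
n_U(s)=\#\{x\in U:|F(x)|>s\},\quad
I_U=\int_0^\infty\sqrt{n_U(s)}\,s^{q-2}\,ds,
\]
and define $\tau_V,n_V,I_V$ in the same way.

\begin{lemma}\label{lem:one}
For $q\ge2$, we have $|\cor(F)|\le q^22^q(\tau_VI_U+\tau_UI_V)/N$.
\end{lemma}
\begin{proof}
With $\phi(u)=|u|^q$,
\[
\phi(u-v)=\phi(u)+\phi(v)-\int_0^u\!\int_0^v\phi''(s-t)\,dt\,ds .
\]
Substitute $u=F(x)$ and $v=F(y)$. The first two terms are orthogonal to $h$. Up to sign, the part of the integral with $|t|\le|s|$ contributes
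\[
\int_\R\bigl\langle h,\ \chi_s(x)\,\Gamma_s(F(y))\bigr\rangle\,ds,
\qquad \Gamma_s(v)=\int_0^v\phi''(s-t)\mathbf 1_{|t|\le|s|}\,dt,
\]
where $\chi_s(x)=\mathbf 1_{0<s<F(x)}-\mathbf 1_{F(x)<s<0}$.

The Euclidean norm of $\chi_s$ is at most $\sqrt{n_U(|s|)}$. Since $h$ changes sign under $y\mapsto y^*$, we may replace $\Gamma_s(F(y))$ by $\frac12(\Gamma_s(F(y))-\Gamma_s(F(y^*)))$. As $\Gamma_s$ is $q^2(2|s|)^{q-2}$-Lipschitz, this vector has Euclidean norm at most $\frac12q^2(2|s|)^{q-2}\sqrt N\tau_V$. The operator norm of $h$ now bounds the contribution by $q^22^q\tau_VI_U/N$. The part with $|s|<|t|$ is symmetric.
\end{proof}

\subsection{Large Patterns Have Small Correlation}

\begin{lemma}\label{lem:large}
For every $\eps>0$ there is $C_\eps$ such that, if $q\ge4$ and $N\ge(C_\eps q)^q$, then $|\langle h,\psi\rangle|\le\eps\max\psi$ for every $\ell_q^q$ distance $\psi$ on $U\cup V$.
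\end{lemma}
\begin{proof}
Fix $0<\gamma<1$, and let $F$ satisfy $\E_U|F|^q+\E_V|F|^q=1$. Put $T=2q/\gamma^2$, and let $\bar F$ be $F$ clipped to $[-T,T]$. For $\bar F$ we have $\tau_U,\tau_V\le2$. Markov's inequality gives $I_U,I_V\le\sqrt N\int_0^Ts^{q/2-2}ds\le\sqrt N\,T^{q/2}$. By Lemma~\ref{lem:one},
\[
|\cor(\bar F)|\le4q^22^qT^{q/2}N^{-1/2}\le\gamma,
\]
provided $N\ge(C'q)^q$ for a constant $C'$ depending only on $\gamma$.

Let $\Phi(u,v)=|u-v|^q-|u|^q-|v|^q$. We claim that
\begin{equation}\label{eq:phi}
|\Phi(u,v)|\le2\gamma|u|^q+(2q/\gamma)^q|v|^q.
\end{equation}
If $|v|\le\gamma|u|/q$, this follows from $\bigl||u-v|^q-|u|^q\bigr|\le(e^\gamma-1)|u|^q$. Otherwise it follows from $|\Phi(u,v)|\le(|u|+|v|)^q$.

The difference $|\cor(F)-\cor(\bar F)|$ is at most the average of $|\Phi(F(x),F(y))-\Phi(\bar F(x),\bar F(y))|$. This vanishes unless $|F(x)|>T$ or $|F(y)|>T$. By \eqref{eq:phi} and Markov's inequality, the pairs with $|F(x)|>T$ contribute at most $2(2\gamma+(2q/\gamma)^qT^{-q})\le6\gamma$. The same holds for the pairs with $|F(y)|>T$. By homogeneity, every $F$ therefore satisfies
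\[
|\cor(F)|\le13\gamma\,(\E_U|F|^q+\E_V|F|^q).
\]
Write $\psi=\sum_i|F_i(x)-F_i(y)|^q$, with all $F_i$ vanishing at a common point. Summing over $i$ gives $|\langle h,\psi\rangle|\le26\gamma\max\psi$. Choose $\gamma\le\eps/26$.
\end{proof}

\subsection{Patterns Inside Doubling Spaces}

\begin{lemma}\label{lem:lower}
Let $k\ge3$ be an integer and $\alpha,q>0$. If $d^\alpha\in\C_q$ for every finite $2^{k+1}$-doubling metric $d$, then $\alpha+k/q\le1$.
\end{lemma}
\begin{proof}
We may assume $q\ge2$. Indeed, if $q<2$ then the hypothesis also holds for $q=2$ by Lemma~\ref{lem:cone}, and the conclusion for $q=2$ is a contradiction. Below, $\lesssim$ hides constants depending only on $k,\alpha,q$.

\textbf{The metric.} Let $N=2^{km}$ and $r=2^{-m}$, and view each string as $m$ blocks of $k$ bits. Two distinct points on the same side are at distance $2^{-j}$, where $j$ is the number of leading blocks they share. For $x\in U$ and $y\in V$, set $d(x,y)=2+rh(x,y)$. This is a metric, because nonzero distances within a side lie in $[2r,1]$.

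A ball of radius less than $1$ lies in one side and is covered by $2^k$ balls of half the radius. The whole space is covered by $2^{k+1}$ balls of radius $1/2$. So the space is $2^{k+1}$-doubling, and we can write $d^\alpha=\sum_i|F_i(x)-F_i(y)|^q$, with all $F_i$ vanishing at a common point. Then
\begin{equation}\label{eq:corr}
r\lesssim\tfrac12\bigl((2+r)^\alpha-(2-r)^\alpha\bigr)=\sum_i\cor(F_i),
\qquad \sum_i\tau_V(F_i)^q=(2r)^\alpha .
\end{equation}

\textbf{Level sets.} Let $p=2(q-1)\ge q$, and let $M_i$ be the $\ell_p$ norm of $F_i$ on $U$, with counting measure. For $F_i$ we have $n_U(s)\le\min\{N,(M_i/s)^p\}$, and $n_U(s)=0$ for $s\ge M_i$. Integrating,
\begin{equation}\label{eq:I}
I_U(F_i)\le\frac{1+\ln\sqrt N}{q-1}M_i^{q-1}\lesssim mM_i^{q-1}.
\end{equation}

\textbf{Chaining.} For $x\in U$, let $\pi_jx$ be $x$ with all blocks after the $j$-th set to zero. Write $F_i=\sum_{j=0}^mG_{ij}$ on $U$, where $G_{i0}=F_i\circ\pi_0$ and $G_{ij}=F_i\circ\pi_j-F_i\circ\pi_{j-1}$. The prescribed distances give $\sum_i\|G_{ij}\|_q^q\lesssim N2^{-j\alpha}$. Since $G_{ij}$ is constant on classes of size $2^{k(m-j)}$,
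\[
\|G_{ij}\|_p\le2^{k(m-j)(1/p-1/q)}\|G_{ij}\|_q.
\]
Minkowski's inequality yields
\begin{equation}\label{eq:M}
\Bigl(\sum_iM_i^q\Bigr)^{1/q}\lesssim\sum_{j=0}^m2^{k(m-j)(1/p-1/q)}N^{1/q}2^{-j\alpha/q}
\lesssim m\max\{N^{1/p},\,N^{1/q}r^{\alpha/q}\},
\end{equation}
because the summands form a geometric progression.

\textbf{Conclusion.} By H\"older's inequality, \eqref{eq:corr}--\eqref{eq:M} and $N=r^{-k}$,
\[
\frac1N\sum_i\tau_V(F_i)I_U(F_i)\lesssim m^q\max\{r^{k/2+\alpha/q},\,r^{k/q+\alpha}\}.
\]
The same bound holds with $U$ and $V$ exchanged. Lemma~\ref{lem:one} and \eqref{eq:corr} now give $r\lesssim m^q\max\{r^{3/2},r^{k/q+\alpha}\}$. Letting $m\to\infty$ proves $\alpha+k/q\le1$.
\end{proof}

\section{Embedding Doubling Metrics}\label{sec:dbl}

We realize one truncation of the metric, show how to cancel the overhead, and then integrate over scales. In the first three subsections, $(X,d)$ is a finite subset of a $K$-doubling space with at least two points, and $L,P_j,p_j$ are as in Lemma~\ref{lem:part}. Each $p_j$ is a pseudometric and a nonnegative combination of cuts, so it lies in $\C_q$.

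\subsection{A Single Scale}

\begin{lemma}\label{lem:scale}
Let $0<\delta\le1/2$, $M=L/\delta$, $\lambda=2^{-12}M^{-2}$ and $q\ge400M$. Given $s>0$, define $j,J,R$ by $2^j\le s<2^{j+1}$ and $R=2^J=8L\cdot2^j$. Then
\[
\min\{d,s\}-\frac{s}{8L}\,p_j+16\lambda\sum_{i\le J}R^\delta2^{(1-\delta)i}p_i\ \in\ \C_q .
\]
\end{lemma}
\begin{proof}
Note that $4Ls<R\le8Ls$. Put
\[
\psi=\min\{d,s\}-\frac s{8L}p_j,\qquad\kappa=s-\frac s{8L},\qquad w_i=\lambda R^\delta2^{(1-\delta)i}.
\]
Since $\frac s{8L}p_j\le d/4$, the kernel $\psi$ is $\frac54$-Lipschitz, and $\psi\ge3d/4$ where $d\le s$. Where $d>s$ we have $p_j=1$ and $\psi=\kappa$. In particular $0\le\psi\le s$.

\textbf{Reducing to one cell.} We will assign the value $\kappa$ to pairs separated by $P_J$, and compensate inside the cells. Let $\bar p=\min\{p_J,1/2\}$ and
\[
\psi'=\frac{\psi-\kappa\bar p}{1-\bar p}=\kappa-\frac{\kappa-\psi}{1-\bar p}.
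\]
We have $p_J\le d/(4s)$. So $\bar p=p_J$ where $d\le s$, while $\psi'=\kappa$ where $d>s$. Considering these two cases gives
\begin{equation}\label{eq:mix}
(1-p_J)\psi'+p_J\kappa=\psi,\qquad \tfrac12\min\{d,s\}\le\psi'\le2s .
\end{equation}
The function $1/(1-\bar p)$ is at most $2$ and is $(1/s)$-Lipschitz in each variable. Since $|\kappa-\psi|\le s$, the kernel $\psi'$ is $4$-Lipschitz.

Condition on $P_J$ and fix one of its cells $B$. Let $Y=B\cup\{*\}$, with the metric $\rho$ that equals $d$ on $B$ and has $\rho(x,*)=R$ for $x\in B$. Extend $\psi'|_{B\times B}$ to a kernel on $Y$ by $\psi'(x,*)=\kappa/2$. It remains $4$-Lipschitz, since its values lie in $[0,2s]$ and $2s\le R$. It also satisfies $\psi'\ge\frac s{4R}\rho\ge\rho/(32L)$. We will apply Lemma~\ref{lem:key} to $\psi'/4$ with $\eps=1/(128L)$.

\textbf{The hierarchy.} Fix $j_0<J$ with $2^{j_0}$ smaller than every nonzero distance in $X$. The root $Y$ has two children, $\{*\}$ and $B$, which we place at level $J$. For $j_0\le i<J$, the nodes at level $i$ are the cells of $P_i$ inside $B$. A node at level $i$ receives $\Delta_A=2^{i+1}$ and $w_A=w_i$.

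At level $i=J-\ell$ we have $\Delta_A/w_A=2^{13}M^22^{-\delta\ell}$. For $t\ge0$,
\[
(1+t)^{1/q}-1\le(1+\sqrt t)^{2/q}-1\le2\sqrt t/q.
\]
As $q\ge400M=400L/\delta$, it follows that
\[
b_A\le\tfrac12\,2^{-\delta\ell/2}\qquad\text{and}\qquad b_A^{q-1}\le2^{1-q}e^{-2L\ell}.
\]
This level has at most $2e^{L\ell}$ nodes. Its contribution to $\E\sum_A\Delta_A\cut_A(x,x')$ is at most $4L\rho(x,x')$. For $x,x'\in B$ this follows from the conditional bound in Lemma~\ref{lem:part}, and for $x'=*$ the contribution is at most $2\cdot2^{i+1}\le4R$. Condition~\eqref{eq:small} now follows from
\[
2^{1-q}\sum_{\ell\ge0}e^{-2L\ell}(4e^{L\ell}+4L)\le2^{1-q}\cdot16L\le\frac1{128L}.
\]

\textbf{Assembling the cells.} Lemma~\ref{lem:key} gives a map $F_B:Y\to\ell_q$, which we translate so that $F_B(*)=0$. For $x,y\in B$,
\begin{align*}
\|F_B(x)-F_B(y)\|_q^q&=\frac{\psi'(x,y)}4+2\sum_{i=j_0}^Jw_i\Pr[P_i\text{ separates }x,y\mid P_J],\\
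\|F_B(x)\|_q^q&=\frac\kappa8+w_J+\sum_{i=j_0}^Jw_i .
\end{align*}
Use disjoint sets of coordinates for different cells $B$. Points in different cells are separated by every $P_i$ with $i\le J$, and their $\ell_q^q$ distance is $\kappa/4+2w_J+2\sum_{i=j_0}^Jw_i$. Averaging over $P_J$ and using \eqref{eq:mix}, we get
\[
\frac\psi4+2w_Jp_J+2\sum_{i=j_0}^Jw_ip_i\in\C_q .
\]
Multiplying by $4$ and adding nonnegative multiples of the $p_i$ gives the claim.
\end{proof}

\subsection{Cancelling the Overhead}

\begin{lemma}\label{lem:cancel}
Let $q\ge3$. Let $(a_i)_{i\in\mathbb Z}$ and $(\omega_i)_{i\in\mathbb Z}$ be nonnegative, with $2\sum_{i\le n}\omega_i\le\sum_{i\le n}a_i<\infty$ for every $n$. Then $\sum_i(a_i-\omega_i)p_i\in\C_q$.
\end{lemma}
\begin{proof}
The series converges absolutely, because $p_i=0$ for large $i$. We first show that $p_i-\frac12p_j\in\C_q$ for $i\le j$. Give each cell of $P_i$ an independent random sign. Map $x$ to the basis vector indexed by its cell in $P_j$, multiplied by the sign of its cell in $P_i$. Averaged over the signs, the $\ell_3^3$ distance is $0$ if $P_i$ does not separate the pair, $4$ if only $P_i$ does, and $2$ if both partitions do. Thus $4p_i-2p_j\in\C_3\subseteq\C_q$.

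For $z>0$, let $i(z)$ be the least $n$ with $\sum_{i\le n}a_i\ge z$, and let $j(z)$ be the least $n$ with $2\sum_{i\le n}\omega_i\ge z$. Use the value $\infty$ if there is no such $n$, and put $p_\infty=0$. The hypothesis gives $i(z)\le j(z)$, so
\[
\sum_i(a_i-\omega_i)p_i=\int_0^\infty\bigl(p_{i(z)}-\tfrac12p_{j(z)}\bigr)\,dz\in\C_q.\qedhere
\]
\end{proof}

\subsection{Summing Over Scales}

\begin{theorem}\label{thm:concave}
Let $0<\alpha<1$. Let $f:\R_{\ge0}\to\R_{\ge0}$ be concave, with $f(0)=0$ and $f(t)/t^\alpha$ nonincreasing. Then $f\circ d\in\C_q$ for every $q\ge800L/(1-\alpha)$.
\end{theorem}
\begin{proof}
Put $\delta=(1-\alpha)/2$ and $\beta=1-\delta$, so that $\beta\ge1/2$ and $\beta-\alpha=\delta$. Let $M,\lambda$ be as in Lemma~\ref{lem:scale}. Replacing $f(t)$ by $\min\{f(t),ct^\alpha\}$ for a large $c$ preserves the hypotheses and the kernel $f\circ d$. So we may assume that $f$ is continuous at $0$.

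The right derivative $f'$ is nonincreasing, tends to $0$ at infinity, and satisfies $0\le tf'(t)\le\alpha f(t)$. Let $\mu$ be the measure on $(0,\infty)$ with $\mu((t,\infty))=f'(t)$, and let $d\nu(s)=s\,d\mu(s)$. Then $f(t)=\int\min\{t,s\}\,d\mu(s)$ and $\nu((0,t])=f(t)-tf'(t)$. Hence
\begin{equation}\label{eq:nu}
2\delta f(t)\le\nu((0,t])\le f(t).
\end{equation}
Write $R(s)$ for the number $R$ in Lemma~\ref{lem:scale}, and define
\[
a_i=\frac{\nu([2^i,2^{i+1}))}{8L},\qquad
\omega_i=16\lambda\int_{\{s:\,R(s)\ge2^i\}}R(s)^\delta\,2^{\beta i}\,d\mu(s).
\]
Fix $n$ and put $t=2^n$. By \eqref{eq:nu}, the sum $\sum_{i\le n}a_i$ is finite and at least $f(t)/(4M)$. On the other hand, $\beta\ge1/2$ and $s\le R(s)\le8Ls$ imply
\[
\sum_{i:\,2^i\le\min\{t,R(s)\}}R(s)^\delta2^{\beta i}\le4R(s)\min\{1,t/R(s)\}^\beta\le32Ls\min\{1,t/s\}^\beta .
\]
Using Fubini's theorem, \eqref{eq:nu} and $f(u)\le f(t)(u/t)^\alpha$ for $u\ge t$, we obtain
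\begin{align*}
\sum_{i\le n}\omega_i&\le512\lambda L\int\min\{1,t/s\}^\beta\,d\nu(s)
=512\lambda L\int_t^\infty\frac{\beta t^\beta}{u^{\beta+1}}\,\nu((0,u])\,du\\
&\le\frac{512\lambda L}{\delta}f(t)=\frac{f(t)}{8M}.
\end{align*}
Lemma~\ref{lem:cancel} therefore gives $\sum_i(a_i-\omega_i)p_i\in\C_q$. The same bounds show that the kernel in Lemma~\ref{lem:scale} is absolutely integrable against $\mu$. Its integral is $f\circ d-\sum_i(a_i-\omega_i)p_i$, so this kernel is in $\C_q$ as well. The sum of the two is $f\circ d$.
\end{proof}

\subsection{Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:assouad}]
Apply Theorem~\ref{thm:concave} with $f(t)=t^\alpha$. Since $L=O(\log K)$, every finite subset of $(X,d^{\alpha/q})$ embeds isometrically into $\ell_q$ when $C$ is large enough. Hence the whole space embeds isometrically into $L_q$.

For the converse, apply Lemma~\ref{lem:lower} with $k=\lfloor\log K\rfloor-1$. When $K\ge16$, this is at least $3$ and at least $\frac12\log K$.
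\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
If $d$ is $K$-doubling and $d\le\rho\le2d$, then $\rho$ is $K^2$-doubling, and Theorem~\ref{thm:assouad} applies.

Conversely, suppose that $\theta,q$ exist but $X$ is not doubling. Put $\alpha=\theta q$ and $q'=\max\{q,4\}$. For every power of two $N\geq4$, some ball cannot be covered by $2N$ balls of half its radius. After rescaling, a greedy choice in this ball gives $2N$ points with mutual distances in $(1,4]$. Label them as $U\cup V$.

Let $e_\pm$ be the metric on $U\cup V$ that equals $(3\pm h)/4$ on $U\times V$ and $1/2$ on distinct points of the same side. Then $e_\pm\le d$. For each $z\in U\cup V$, extend $e_\pm(z,\cdot)$ to a $1$-Lipschitz function $g_z^\pm$ on $X$. The formula $\max_z|g_z^\pm(x)-g_z^\pm(y)|$ extends $e_\pm$ to a pseudometric on $X$ that is at most $d$. By hypothesis and Lemma~\ref{lem:cone}, the kernels $\psi_\pm=(d+e_\pm)^\alpha$ on $U\cup V$ lie in $\C_{q'}$.

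Both kernels are at most $5^\alpha$, so $\langle h,\psi_\pm\rangle\to0$ as $N\to\infty$ by Lemma~\ref{lem:large}. This contradicts
\[
\langle h,\psi_+\rangle-\langle h,\psi_-\rangle\ge\min_{1\le t\le4}\bigl((t+1)^\alpha-(t+\tfrac12)^\alpha\bigr)>0.\qedhere
\]
\end{proof}

\section{Classifying Concave Transforms}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $\Lambda=\sup_tf(2t)/f(t)$. Since $f$ is concave and nonnegative, $1\le\Lambda\le2$.

$(1)\Rightarrow(2)$. By concavity, the right derivative satisfies
\[
tf'(t)\le2\bigl(f(t)-f(t/2)\bigr)\le(2-2/\Lambda)f(t).
\]
So $f(t)/t^\alpha$ is nonincreasing for $\alpha=\max\{1/2,\,2-2/\Lambda\}<1$, and Theorem~\ref{thm:concave} applies.

$(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. Suppose that $f(2t_n)/f(t_n)\to2$, and put $f_n(t)=f(t_nt)/f(t_n)$. Rescaling a metric does not change its doubling constant. Hence each $f_n$ transforms $16$-doubling metrics to $\ell_q^q$, with the same $q$. For $0\le t\le1$, concavity gives
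\[
t\le f_n(t)\le1-(1-t)(f_n(2)-1),
\]
so $f_n(t)\to t$. Since $\C_q$ is a closed cone, it contains every finite $16$-doubling metric. This contradicts Lemma~\ref{lem:lower} with $k=3$ and $\alpha=1$.
\end{proof}

\section{The Threshold for Finite Metrics}\label{sec:fin}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
\textbf{Upper bounds.} Take a hierarchy from Lemma~\ref{lem:tree} and set $w_A=\Delta_A/(4D)$. The pseudometric $W=\E\sum_Aw_A\cut_A$ is at most $d/4$. So $\psi=d/2-W$ is $1$-Lipschitz and at least $d/4$. Every $b_A$ equals $b=(1+4D)^{1/q}-1$. By Lemma~\ref{lem:key} with $\eps=1/4$, we have $d=2(\psi+W)\in\C_q$ as soon as
\begin{equation}\label{eq:fin}
b^{q-1}(4n+D)\le1/4 .
\end{equation}
For the random hierarchy, we may take $D=\Theta(\log n)$. Fix $\gamma>0$ and let $q=(1+\gamma)\ln n/\ln\ln n$. Then $b=(\ln n)^{-1+o(1)}$ and $b^{q-1}=n^{-1-\gamma+o(1)}$, so \eqref{eq:fin} holds for large $n$.

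For the deterministic hierarchy, $D=8n$. If $q\ge C\log n$ with $C$ large, then $b\le1/2$ and \eqref{eq:fin} holds. In this case the embedding uses at most $2n-2$ coordinates.

\textbf{Lower bound.} Let $N$ be the power of two with $n/4<N\le n/2$, and label $2N$ of the points as $U\cup V$. Put $d=(3+h)/2$ on $U\times V$, and $d=1$ on all other pairs of distinct points. This is a metric with $\max d=2$ and $\langle h,d\rangle=1/2$.

Suppose $d\in\C_q$, and let $q'=\max\{q,4\}$. Lemmas~\ref{lem:cone} and~\ref{lem:large}, with $\eps=1/5$, force $N<(C_{1/5}\,q')^{q'}$. Taking logarithms gives $q\ge(1-o(1))\ln n/\ln\ln n$.
\end{proof}

\section{Roots of Fr\'echet Coordinates}\label{sec:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We may assume $|Y|\ge2$. Let $\mathcal H$ be the set of nonnegative $1$-Lipschitz kernels on $Y$. It is complete in the supremum norm.

\textbf{The coordinates.} Fix $H\in\mathcal H$ and an outcome of the hierarchy. For every node $A$, put $m_A(y)=\min_{a\in A}H(a,y)$. For every non-root node, put $c_A=m_A-m_{\hat A}$. Since $H$ is $1$-Lipschitz in each variable, $0\le c_A\le\Delta_A$ and $c_A$ is $2$-Lipschitz. Define
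\[
F_A(y)=\begin{cases}0,&y\in A,\\ (w_A+c_A(y))^{1/q},&y\notin A.\end{cases}
\]
Let $x\ne y$. The nodes containing $x$ but not $y$ form a path from the leaf $\{x\}$ up to a child of the lowest node $B$ that contains both points. Along this path, the numbers $c_A(y)$ telescope to $m_{\{x\}}(y)-m_B(y)=H(x,y)$. The same holds with $x$ and $y$ exchanged. Consequently
\begin{equation}\label{eq:id}
\E\sum_A|F_A(x)-F_A(y)|^q=\E\sum_Aw_A\cut_A(x,y)+2H(x,y)+S_H(x,y),
\end{equation}
where
\[
S_H(x,y)=\E\sum_{A:\,x,y\notin A}\Theta_A\bigl(c_A(x),c_A(y)\bigr),\qquad
\Theta_A(c,c')=\bigl|(w_A+c)^{1/q}-(w_A+c')^{1/q}\bigr|^q .
\]

\textbf{The error term.} On $[0,\Delta_A]^2$, both partial derivatives of $\Theta_A$ are bounded in absolute value by
\[
(w_A^{1/q}b_A)^{q-1}w_A^{1/q-1}=b_A^{q-1}.
\]
Since $\Theta_A$ vanishes on the diagonal, it is at most $b_A^{q-1}\Delta_A$ on this square.

Now replace $x$ by $x'$ in the term of $S_H(x,y)$ that belongs to $A$. If both $x$ and $x'$ lie outside $A$, the term changes by at most $2b_A^{q-1}\rho(x,x')$. If exactly one lies in $A$, it changes by at most $b_A^{q-1}\Delta_A$. If both lie in $A$, it stays zero. By \eqref{eq:small}, $S_H$ is an $\eps$-Lipschitz kernel. In particular $0\le S_H\le\eps\rho\le\psi$.

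\textbf{The fixed point.} It follows that $H\mapsto(\psi-S_H)/2$ maps $\mathcal H$ into itself. If $H$ is replaced by $H'\in\mathcal H$, each value of $c_A$ changes by at most $2\|H-H'\|_\infty$. Condition~\eqref{eq:small} implies $\E\sum_Ab_A^{q-1}\le\eps/2$, so
\[
\|S_H-S_{H'}\|_\infty\le4\|H-H'\|_\infty\,\E\sum_Ab_A^{q-1}\le2\eps\|H-H'\|_\infty .
\]
The map is therefore a contraction with ratio at most $\eps<1$, and its fixed point satisfies $2H+S_H=\psi$. For this $H$, identity~\eqref{eq:id} expresses $\psi+\E\sum_Aw_A\cut_A$ as an $\ell_q^q$ distance, with one coordinate for each non-root node of each outcome of the hierarchy.
\end{proof}

\end{document}
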